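# An Uncertainty Relation for Magnetic Charges and Its Saturation in Quantum Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electric charge moving past a magnetic charge feels a force out of the plane of its motion. It has been argued that gauge photons cannot transmit this force. Here we determine how much of it any quantum mediator can transmit. Let $\mu$ be the mean transmitted flux through a closed surface, in flux quanta, and let $s$ be the integrated fluctuation of the transmitted field about the Maxwell field. We prove $s^2\ge\{\mu\}(1-\{\mu\})$, where $\{\mu\}$ is the fractional part. A weak magnetic charge can therefore be reproduced on average only with noise of the order of the square root of its strength. The bound is optimal, and the 't Hooft–Polyakov field saturates it at every radius. We also construct a self-adjoint Hamiltonian for extended nonrelativistic electric and magnetic charges coupled to one photon field. It attains the smallest possible error in the Lorentz force at every coupling, and this error vanishes exactly under the Dirac–Schwinger–Zwanziger condition.

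## I. Introduction

Maxwell's equations accommodate magnetic charges without difficulty, but quantum electrodynamics (QED) does not. Weinberg found no Lorentz-invariant perturbative amplitude for charge–monopole scattering [1]. Yang and Xu [2] examined several duality-symmetric Lagrangians with topologically trivial potentials. None gave the out-of-plane Lorentz force, and they concluded that true magnetic charges are incompatible with the gauge-field theory of QED. Their analysis leaves open what other mediators can do.

The established obstruction is the quantization condition of Dirac, Schwinger and Zwanziger [3–5], which Jackiw derived without potentials [6]. These derivations assume that the force law holds exactly. They do not say how well it can hold approximately, or on average, for other values of the charges. Such values continue to be considered, both with a second photon [7] and in nonassociative quantum mechanics [8].

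For quantized charges there are several formal field theories [4,5,9,10], and Weinberg's difficulty has been addressed by resummation [11]. Turning a formal Hamiltonian into an operator requires an ultraviolet cutoff. However, smeared magnetic charges violate the Jacobi identity [6,12]. Heninger and Morrison accordingly asked how arbitrary collections of electric and magnetic charges should be quantized [12].

We address both problems. Our main result, Theorem 1, is a sharp inequality between the mean and the fluctuation of the out-of-plane force. It assumes no Lagrangian, potential, space-time symmetry or weak coupling. It contains the quantization condition as its noiseless case. It also shows that the force law of Ref. [2] has the least possible error up to half a Dirac unit, and can be improved beyond that value. Theorem 2 constructs the quantum dynamics that attains the bound. To our knowledge, both theorems are new.

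Several ingredients are borrowed. Sweeping a sphere with paths is the standard way to define non-Abelian magnetic charge [13], and Gromov used it to bound curvature in operator norm [14]. The last step of our proof is the isoholonomic inequality [15]. Our Hamiltonian is a cutoff, nonrelativistic, $N$-body relative of the formal one of Tu, Wu and Yang [9], with the bundles of Refs. [16,17]. Its analysis uses a theorem of Hasler and Herbst [18].

## II. Magnetic charges in classical electrodynamics

We use Heaviside–Lorentz units with $\hbar=c=1$. Particle $a=1,\dots,N$ has mass $m_a$, position $\mathbf x_a$, velocity $\mathbf v_a$ and charges $(e_a,g_a)$. The charges are spread with a smooth radial profile $f\ge0$, which has unit integral and is supported in $|\mathbf y|\le R/2$. Maxwell's equations are

$$
\begin{aligned}
\nabla\cdot\mathbf E&=\sum_a e_af(\mathbf y-\mathbf x_a),&\dot{\mathbf E}&=\nabla\times\mathbf B-\sum_ae_a\mathbf v_af(\mathbf y-\mathbf x_a),\\
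\nabla\cdot\mathbf B&=\sum_a g_af(\mathbf y-\mathbf x_a),&\dot{\mathbf B}&=-\nabla\times\mathbf E-\sum_ag_a\mathbf v_af(\mathbf y-\mathbf x_a).
\end{aligned}\tag{1}
$$

The Lorentz force is

$$
\mathbf F^{L}_a=[f*(e_a\mathbf E+g_a\mathbf B)](\mathbf x_a)+\mathbf v_a\times\mathbf G_a(0),\tag{2}
$$

where $*$ denotes convolution and

$$
\mathbf G_a(\mathbf z)=[f*(e_a\mathbf B-g_a\mathbf E)](\mathbf x_a+\mathbf z).\tag{3}
$$

The Gauss laws give

$$
\nabla_{\mathbf z}\cdot\mathbf G_a(\mathbf z)=2\pi\sum_b n_{ab}\,(f*f)(\mathbf x_{ab}+\mathbf z),\qquad n_{ab}=\frac{e_ag_b-g_ae_b}{2\pi},\tag{4}
$$

with $\mathbf x_{ab}=\mathbf x_a-\mathbf x_b$. The numbers $n_{ab}$ are invariant under dual rotations. True magnetic charges are present when some $n_{ab}\ne0$. A static particle $b$ at distance greater than $R$ then exerts the out-of-plane force $n_{ab}\,\mathbf v_a\times\mathbf x_{ab}/(2|\mathbf x_{ab}|^3)$.

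Classically, $n_{ab}$ is any real number. We now ask how accurately a quantum theory can reproduce this force.

## III. Uncertainty relation for the out-of-plane force

Fix a particle $a$. Write $\mathbf G=\mathbf G_a$, and let $\boldsymbol\Pi$ be its mechanical momentum. We define the *transmitted field* $\mathbf M$ and its error $\boldsymbol\Delta$ by

$$
[\Pi_i,\Pi_j]=i\epsilon_{ijl}M_l,\qquad \boldsymbol\Delta=\mathbf M-\mathbf G(0).\tag{5}
$$

Feynman's argument [19] shows that $\mathbf M$ is the field that actually deflects the particle. Suppose $\boldsymbol\Pi=m_a\dot{\mathbf x}_a$, and let $\mathbf F=\dot{\boldsymbol\Pi}$. Differentiating $[x_{ai},\Pi_j]=i\delta_{ij}$ in time gives $[x_{ai},F_j]=-i\epsilon_{ijl}M_l/m_a$. The Jacobi identity gives $[x_{ai},M_j]=0$. Adding a velocity $\mathbf u$ to the particle therefore changes the force by exactly $\mathbf u\times\mathbf M$. For a Dirac Hamiltonian, the corresponding term in the force is $\boldsymbol\alpha\times\mathbf M$. In both cases the Lorentz law requires $\boldsymbol\Delta=0$.

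The Hilbert space may contain any additional fields or internal degrees of freedom. We make three assumptions.

**(A1)** The positions, $\boldsymbol\Pi$ and $\mathbf G(\mathbf z)$ are symmetric operators on a common invariant dense domain $\mathcal D$. They act continuously in a complete locally convex topology on $\mathcal D$ that is stronger than the norm, and $\mathbf G(\mathbf z)\psi$ is smooth in $(\mathbf z,\psi)$. Smooth functions $u(x)$ of the positions, bounded together with their derivatives, act in the same way and obey $[\boldsymbol\Pi,u]=-i\nabla_au$.

**(A2)** The positions, the components of $\mathbf G(\mathbf z)$ and their integrals over $\mathbf z$ are restrictions of mutually commuting self-adjoint operators. Equation (4) holds, and $[\Pi_i,\mathbf G(\mathbf z)]=-i\partial_{z_i}\mathbf G(\mathbf z)$.

The commutators in (A2) are the usual ones. The field $e_a\mathbf B-g_a\mathbf E$ commutes with itself whenever $[E,E]=[B,B]=0$ and $[E_i,B_j]\propto\epsilon_{ijl}\partial_l\delta$. It also commutes with $\boldsymbol\Pi$ at a fixed point $\mathbf y$, because the currents in Eq. (1) correspond to

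$$
[\Pi_i,E_j(\mathbf y)]=ie_a\delta_{ij}f(\mathbf y-\mathbf x_a),\qquad[\Pi_i,B_j(\mathbf y)]=ig_a\delta_{ij}f(\mathbf y-\mathbf x_a).\tag{6}
$$

These relations hold equally when $\mathbf E$ and $\mathbf B$ are built from two independent gauge fields.

Next, choose a smooth surface $\Sigma$ of displacements with the topology of a sphere. Parametrize it by $\mathbf z(\theta,\varphi)$, with $\mathbf z(0,\varphi)=0$ and outward normal $\boldsymbol\nu=\partial_\theta\mathbf z\times\partial_\varphi\mathbf z$. Let $\psi_0\in\mathcal D$ be a normalized state. Throughout its position support, the surface $\mathbf x_a+\Sigma$ must stay farther than $R$ from the other particles and enclose the same set $S$ of them. The flux of $\mathbf G$ is then $2\pi n$, where $n=\sum_{b\in S}n_{ab}$.

**(A3)** The particle can be displaced along the meridians of $\Sigma$. That is,

$$
(\partial_\theta+i\,\partial_\theta\mathbf z\cdot\boldsymbol\Pi)\,\psi(\theta,\varphi)=0,\qquad\psi(0,\varphi)=\psi_0\tag{7}
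$$

has a smooth solution with values in $\mathcal D$.

Assumption (A3) excludes an observable singular string through the surface. Let $\langle\cdot\rangle$ and $\sigma(\cdot)$ denote the mean and standard deviation in $\psi(\theta,\varphi)$. We define the mean flux, the noise and the root-mean-square error by

$$
\mu=\int\frac{d\theta\,d\varphi}{2\pi}\langle\boldsymbol\nu\cdot\mathbf M\rangle,\qquad
s=\int\frac{d\theta\,d\varphi}{2\pi}\,\sigma(\boldsymbol\nu\cdot\boldsymbol\Delta),\qquad
\mathcal E=\int\frac{d\theta\,d\varphi}{2\pi}\|\boldsymbol\nu\cdot\boldsymbol\Delta\,\psi\|.\tag{8}
$$

The ordinary fluctuations of the Maxwell field do not contribute to $s$, since $\mathbf G(0)$ has been subtracted as an operator.

**Theorem 1.** *Under (A1)–(A3), for every such surface and state,*

$$
\boxed{\,s^2\ge\{\mu\}(1-\{\mu\})\,}\tag{9}
$$

*and*

$$
\mathcal E^2\ge(\mu-n)^2+s^2\ge\operatorname{dist}(n,\mathbb Z)^2.\tag{10}
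$$

*Both bounds are optimal. For every $n$, the closure of the set of attainable pairs $(\mu,s)$ is the whole region (9) with $s\ge0$, and the infimum of $\mathcal E$ is $\operatorname{dist}(n,\mathbb Z)$.*

The inequalities are proved in Appendix A and their optimality in Appendix D. They have three consequences.

First, an exact Lorentz force means $\mathcal E=0$, so $n$ must be an integer. This recovers the quantization condition with dynamical fields and arbitrary additional mediators.

Second, $|n|\le1/2$ implies $\mathcal E\ge|n|$. This is the error incurred by dropping the Coulomb-like part of $\mathbf G$ altogether, as in the force law of Ref. [2]. In this range, which includes the perturbative regime, no mediator has a smaller root-mean-square error than one that transmits none of the static field.

Third, a fractional charge can be reproduced on average, but only with noise. If $\mu=n$ and $0<|n|<1$, then

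$$
\frac{s}{|n|}\ge\sqrt{\frac{1-|n|}{|n|}}.\tag{11}
$$

The ratio of noise to signal diverges as the magnetic charge becomes weak.

The right side of Eq. (9) is the least variance of an integer-valued random variable with mean $\mu$. We have not assumed that any flux operator has integer spectrum, and in general none does. For example, consider an isospin doublet in the 't Hooft–Polyakov gauge field [20], with profile $0\le K(r)\le1$. The local radial field has eigenvalues $\pm(1-K^2)/(2r^2)$. Nevertheless, Appendix D gives

$$
\mu=\cos^2\frac{\pi K}{2},\qquad s=\frac12\sin\pi K\tag{12}
$$

for a narrow wave packet on the sphere of radius $r$. Equation (9) is thus an equality at every radius, including inside the core.

## IV. Photon-mediated interaction between electric and magnetic charges

We now construct a theory that attains the bound. If $\boldsymbol\Delta=0$, the Jacobi identity and Eq. (4) force $\sum_bn_{ab}(f*f)(\mathbf x_{ab})=0$. This is the known obstruction to overlapping charges [6,12]. We therefore use the configuration space

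$$
\Omega=\{x\in\mathbb R^{3N}:|\mathbf x_{ab}|>R\ \text{for all }a\ne b\}
$$

and a repulsive core $U=1+\sum_{a<b}V(|\mathbf x_{ab}|)$. Here $V\ge0$ is smooth on $(R,\infty)$, diverges at $R$, and obeys $|V'|\le C(1+V)^{5/4}$. An example is $(r-R)^{-4}$ times a smooth cutoff of arbitrarily short range.

There is one photon Fock space $\mathcal F$, with helicities $\lambda=\pm1$ and free energy $H_f$. The polarization vectors obey $i\mathbf k\times\boldsymbol\varepsilon_\lambda=\lambda|\mathbf k|\boldsymbol\varepsilon_\lambda$. Particle $a$ couples to

$$
\mathbf W_a(\mathbf y)=\sum_\lambda\int\frac{d^3k\,\hat f(\mathbf k)}{\sqrt{2(2\pi)^3|\mathbf k|}}\Big[(e_a-i\lambda g_a)\,\boldsymbol\varepsilon_\lambda e^{i\mathbf k\cdot\mathbf y}a_\lambda(\mathbf k)+\text{h.c.}\Big],\tag{13}
$$

where $\hat f(\mathbf k)=\int d^3y\,f(\mathbf y)e^{-i\mathbf k\cdot\mathbf y}$. With $\gamma=f*(4\pi|\mathbf y|)^{-1}$, the total fields are

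$$
\mathbf E=\mathbf E_\perp-\sum_be_b\nabla\gamma(\mathbf y-\mathbf x_b),\qquad
\mathbf B=\mathbf B_\perp-\sum_bg_b\nabla\gamma(\mathbf y-\mathbf x_b).\tag{14}
$$

Choose any antisymmetric *integer* matrix $\kappa_{ab}$. For each pair, use the Wu–Yang potentials $\mathbf w^\pm(\mathbf r)=\frac12(\pm1-\cos\theta_r)\nabla\varphi_r$, whose curl is $\mathbf r/(2r^3)$ [16]. The transition functions $e^{i\kappa_{ab}\varphi_r}$ define a line bundle $L$ over $\Omega$. States are square-integrable sections of $L\otimes\mathcal F$.

The domain $\mathcal D$ consists of the smooth compactly supported sections with values in the Fréchet space $\mathcal F_\infty=\bigcap_jD((H_f+N_{\rm ph})^j)$, where $N_{\rm ph}$ is the photon number. On this domain we set

$$
\boldsymbol\Pi_a=-i\nabla_a-\sum_{b>a}\kappa_{ab}\mathbf w(\mathbf x_{ab})+\sum_{b<a}\kappa_{ba}\mathbf w(\mathbf x_{ba})-\mathbf W_a(\mathbf x_a),\tag{15}
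$$

$$
H=\sum_a\frac{\boldsymbol\Pi_a^2}{2m_a}+H_f+V_C+U.\tag{16}
$$

The longitudinal field energy is

$$
V_C=\frac12\sum_{a,b}(e_ae_b+g_ag_b)(f*\gamma)(\mathbf x_{ab})\ge0.
$$

Thus $H_f+V_C$ is the normal-ordered energy $\frac12\int(\mathbf E^2+\mathbf B^2)$ of the total field.

**Theorem 2.** *For all positive masses, all real charges and every choice of $\kappa$, the following statements hold.*

*(i) $H$ is positive and essentially self-adjoint on $\mathcal D$. It commutes with translations and with rotations, which act through SU(2).*

*(ii) Let $\mathbf v_a=\boldsymbol\Pi_a/m_a=i[H,\mathbf x_a]$, and symmetrize all operator products. Then Maxwell's equations (1) hold exactly on $\mathcal D$, and*

$$
i[H,\boldsymbol\Pi_a]=\mathbf F^L_a-\nabla_aU+\sum_{b\ne a}(\mathbf v_a-\mathbf v_b)\times\mathbf d_{ab},\qquad
\mathbf d_{ab}=(\kappa_{ab}-n_{ab})\frac{\mathbf x_{ab}}{2|\mathbf x_{ab}|^3}.\tag{17}
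$$

*(iii) These equations hold for expectation values at all times, for every initial state in the domain of the self-adjoint Hamiltonian. Here the fields are smeared with test functions in $C_c^\infty$.*

*(iv) Assumptions (A1)–(A3) hold, with $\boldsymbol\Delta=\sum_{b\ne a}\mathbf d_{ab}$.*

The proof is in Appendices B and C. The central identity is

$$
[W_{ai}(\mathbf x_a),W_{bj}(\mathbf x_b)]=i\,n_{ab}\,\epsilon_{ijl}\frac{(\mathbf x_{ab})_l}{2|\mathbf x_{ab}|^3}\qquad\text{on }\Omega.\tag{18}
$$

By itself, the Wu–Yang term would make the force on one particle depend instantaneously on the velocity of another. For $\kappa=n$, the photon commutator (18) cancels this dependence. The momenta of different particles then commute, and each particle responds to the total field at its own position, apart from the core repulsion.

The choice $\kappa=0$ is the topologically trivial one. It gives a purely transverse $\mathbf M$, in agreement with Ref. [2]. The planarity argument of that paper does not rule out the other choices. Rotations allow a force along $\mathbf v_a\times\mathbf x_{ab}$, and the reflection that would forbid it reverses the sign of $n_{ab}$.

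The two theorems together give an exact criterion. Among theories satisfying (A1)–(A3), extended charges with a repulsive core can obey the Maxwell–Lorentz equations if and only if every $n_{ab}$ is an integer. For a pair with any other value, the least error is obtained by rounding $n_{ab}$ to the nearest integer.

## V. Duality symmetry in the presence of magnetic charges

Reference [2] found no conservation law associated with duality. The model above has a discrete one for suitable charges. Take $\kappa=n$, write $q_a=e_a+ig_a$, and let $\Lambda$ be the total photon helicity, which generates dual rotations of the free field [21].

Conjugation by $e^{i\beta\Lambda}$ multiplies $a_\lambda$ by $e^{-i\lambda\beta}$. Since $n_{ab}$ and $V_C$ are unchanged by a common phase of the charges, Eq. (13) gives

$$
e^{i\beta\Lambda}H[q]e^{-i\beta\Lambda}=H[e^{i\beta}q].\tag{19}
$$

Suppose a permutation $\tau$ satisfies $q_{\tau(a)}=e^{i\beta}q_a$ and $m_{\tau(a)}=m_a$. The right side of Eq. (19) is then $H[q]$ with relabelled particles. The relabelling lifts to a unitary $T$ on sections, because $\mathbf r\to-\mathbf r$ maps the Wu–Yang connection of degree $\kappa$ to that of degree $-\kappa$. Hence $Te^{i\beta\Lambda}$ is exactly conserved. Four equal masses with $q_a=i^a\sqrt{2\pi}$ provide an example with $\beta=\pi/2$.

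Only a few angles can occur. For a nonzero charge $q$, quantization requires $|q|^2\sin\beta$ and $|q|^2\sin2\beta$ to lie in $2\pi\mathbb Z$, so $2\cos\beta$ is rational. Since $e^{i\beta}$ is a root of unity, $2\cos\beta$ is also an algebraic integer, and hence an integer. The order of the rotation is therefore $1,2,3,4$ or $6$. This is the crystallographic restriction familiar from S-duality. Without true magnetic charges, only orders $1$ and $2$ remain.

## VI. Summary

The out-of-plane force obeys the sharp uncertainty relation (9), whatever quantum system transmits it. The relation fixes both the least error in the force and the least noise needed to reproduce a fractional charge on average. One photon field suffices to attain these limits, and at integer $n_{ab}$ it gives the exact Maxwell–Lorentz dynamics.

Theorem 1 concerns Hilbert-space theories and the displaced states (7), so it does not cover nonassociative proposals [8]. Theorem 2 concerns spinless nonrelativistic particles of finite size. We have not included pair creation or taken the limit $R\to0$.

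## Appendix A: Proof of the uncertainty relation

**1. Displaced states.** Put $D_\theta=\partial_\theta+i\partial_\theta\mathbf z\cdot\boldsymbol\Pi$, and define $D_\varphi$ likewise. Equation (5) gives

$$
[D_\theta,D_\varphi]=-i\boldsymbol\nu\cdot\mathbf M.\tag{A1}
$$

Since $\boldsymbol\Pi$ is symmetric,

$$
\partial_\theta\langle\xi,\xi'\rangle=\langle D_\theta\xi,\xi'\rangle+\langle\xi,D_\theta\xi'\rangle.\tag{A2}
$$

Solutions of $D_\theta\xi=0$ therefore have constant norm and are fixed by their initial values. In particular, $\|\psi\|=1$ and $\psi(\theta,2\pi)=\psi(\theta,0)$.

By the first two assumptions, $D_\theta$ commutes with $\mathbf G(\mathbf z'-\mathbf z(\theta,\varphi))$ for fixed $\mathbf z'$. It also commutes with functions of $\mathbf x_a-\mathbf z(\theta,\varphi)$ and of the other positions. Thus the position distribution is translated rigidly, and

$$
\langle\mathbf G(0)\rangle=\langle\psi_0,\mathbf G(\mathbf z(\theta,\varphi))\psi_0\rangle.
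$$

The divergence theorem and Eq. (4) now give

$$
\int d\theta\,d\varphi\,\langle\boldsymbol\nu\cdot\boldsymbol\Delta\rangle=2\pi(\mu-n).\tag{A3}
$$

**2. Removing the Maxwell field and the mean error.** Suppressing the argument $\varphi$, define

$$
\Gamma(\theta)=\int_0^\theta d\theta'\Big[\boldsymbol\nu(\theta')\cdot\mathbf G\big(\mathbf z(\theta')-\mathbf z(\theta)\big)+\langle\boldsymbol\nu\cdot\boldsymbol\Delta\rangle(\theta')\Big],\qquad\eta=(D_\varphi+i\Gamma)\psi.
$$

Only the upper limit of integration contributes to the commutator with $D_\theta$, so

$$
[D_\theta,\Gamma]=\boldsymbol\nu\cdot\mathbf G(0)+\langle\boldsymbol\nu\cdot\boldsymbol\Delta\rangle.
$$

Combining this with Eqs. (7) and (A1), we obtain

$$
D_\theta\eta=-i\big(\boldsymbol\nu\cdot\boldsymbol\Delta-\langle\boldsymbol\nu\cdot\boldsymbol\Delta\rangle\big)\psi,\qquad\eta(0,\varphi)=0.\tag{A4}
$$

The right side is orthogonal to $\psi$ and has norm $\sigma(\boldsymbol\nu\cdot\boldsymbol\Delta)$. Equation (A2) therefore yields

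$$
\langle\psi,\eta\rangle=0,\qquad\|\eta(\pi,\varphi)\|\le\int_0^\pi d\theta\,\sigma(\boldsymbol\nu\cdot\boldsymbol\Delta).\tag{A5}
$$

**3. A closed curve of states.** At $\theta=\pi$ we have $D_\varphi=\partial_\varphi$. The operators $\Phi(\varphi)=\int_0^\varphi\Gamma(\pi,\varphi')d\varphi'$ have commuting self-adjoint extensions by assumption. Set

$$
\chi(\varphi)=e^{i\Phi(\varphi)}\psi(\pi,\varphi).
$$

For $\xi\in\mathcal D$, the vector $\Phi(\varphi)\xi$ has derivative $\Gamma(\pi,\varphi)\xi$. In a joint spectral representation, the inequality $|e^{it}-e^{it'}|\le|t-t'|$ and dominated convergence then show that $e^{i\Phi}\xi$ has derivative $ie^{i\Phi}\Gamma\xi$. Consequently,

$$
\chi'=e^{i\Phi}\eta(\pi,\varphi).
$$

By Eq. (A5), $\langle\chi,\chi'\rangle=0$, and the curve $\chi$ has length $\ell\le2\pi s$.

By Eq. (A3), $\Phi(2\pi)$ is the total flux of $\mathbf G$ plus $2\pi(\mu-n)$. By Eq. (4), this flux is a function of the positions, and it equals $2\pi n$ on the support of $\psi(\pi,0)$. Hence

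$$
\chi(2\pi)=e^{2\pi i\mu}\chi(0).\tag{A6}
$$

**4. The isoholonomic inequality.** This step is known [15]; we include a proof that is valid in infinite dimensions. If $\ell=0$, Eq. (A6) makes $\mu$ an integer and Eq. (9) is immediate. Otherwise, reparametrize $\chi$ on $[0,2\pi]$ with constant speed $\ell/2\pi$. It is then Lipschitz, and Eq. (A6) allows the expansion

$$
\chi(\varphi)=\sum_{j\in\mathbb Z}\chi_je^{i(\mu-j)\varphi}.
$$

Let $p_j=\|\chi_j\|^2$. Parseval's identity applied to $\|\chi\|^2$, $\langle\chi,\chi'\rangle$ and $\|\chi'\|^2$ gives

$$
\sum_jp_j=1,\qquad\sum_jjp_j=\mu,\qquad\sum_j(j-\mu)^2p_j=(\ell/2\pi)^2\le s^2.
$$

Every integer $j$ satisfies $(j-\lfloor\mu\rfloor)(j-\lfloor\mu\rfloor-1)\ge0$. Averaging this inequality with the weights $p_j$ proves Eq. (9).

**5. The error.** The number $\|\boldsymbol\nu\cdot\boldsymbol\Delta\psi\|$ is the length of the plane vector $(\langle\boldsymbol\nu\cdot\boldsymbol\Delta\rangle,\sigma(\boldsymbol\nu\cdot\boldsymbol\Delta))$. The triangle inequality and Eq. (A3) give $\mathcal E^2\ge(\mu-n)^2+s^2$. Finally,

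$$
(\mu-n)^2+\{\mu\}(1-\{\mu\})=(1-\{\mu\})(\lfloor\mu\rfloor-n)^2+\{\mu\}(\lfloor\mu\rfloor+1-n)^2,
$$

which is at least $\operatorname{dist}(n,\mathbb Z)^2$. This proves Eq. (10). ∎

## Appendix B: Commutators and equations of motion

Write $\mathbf W_a=f*(e_a\mathbf A+g_a\mathbf C)$. Relative to $\mathbf A$, the annihilation parts of $\mathbf C$, $\mathbf E_\perp$ and $\mathbf B_\perp$ carry the factors $-i\lambda$, $i|\mathbf k|$ and $\lambda|\mathbf k|$. Therefore

$$
\mathbf E_\perp=-i[H_f,\mathbf A]=-\nabla\times\mathbf C,\qquad\mathbf B_\perp=-i[H_f,\mathbf C]=\nabla\times\mathbf A.\tag{B1}
$$

The same expansion gives $[A_i,E_{\perp j}]=[C_i,B_{\perp j}]=-i\delta^\perp_{ij}$ and $[A_i,B_{\perp j}]=[C_i,E_{\perp j}]=0$. Since $\hat f$ decreases rapidly, all smeared operators preserve $\mathcal D$.

Using $\varepsilon_{\lambda i}\bar\varepsilon_{\lambda j}=\frac12(\delta_{ij}-\hat k_i\hat k_j-i\lambda\epsilon_{ijl}\hat k_l)$, we find

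$$
\sum_\lambda(e_a-i\lambda g_a)(e_b+i\lambda g_b)\varepsilon_{\lambda i}\bar\varepsilon_{\lambda j}=(e_ae_b+g_ag_b)(\delta_{ij}-\hat k_i\hat k_j)+2\pi n_{ab}\epsilon_{ijl}\hat k_l.
$$

The first term is even in $\mathbf k$ and drops out of the commutator. With $\mathbf r=\mathbf y-\mathbf y'$, the second gives

$$
[W_{ai}(\mathbf y),W_{bj}(\mathbf y')]=2\pi i\,n_{ab}\epsilon_{ijl}\int\frac{d^3k}{(2\pi)^3}\frac{\hat f^2k_l\sin(\mathbf k\cdot\mathbf r)}{|\mathbf k|^2}=-2\pi i\,n_{ab}\epsilon_{ijl}\,\partial_l(f*\gamma)(\mathbf r).\tag{B2}
$$

Newton's theorem gives $(f*\gamma)(\mathbf r)=1/(4\pi r)$ for $r\ge R$. This proves Eq. (18). Equation (B2) also shows that $\mathbf W_a$ commutes with itself at all points, since $n_{aa}=0$.

From Eqs. (14) and (B1),

$$
\mathbf G_a(\mathbf z)=\nabla\times\mathbf W_a(\mathbf x_a+\mathbf z)-2\pi\sum_bn_{ab}\nabla(f*\gamma)(\mathbf x_{ab}+\mathbf z).\tag{B3}
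$$

The Wu–Yang terms contribute $i\epsilon_{ijl}\sum_b\kappa_{ab}(\mathbf x_{ab})_l/(2|\mathbf x_{ab}|^3)$ to $[\Pi_{ai},\Pi_{aj}]$. For $b\ne a$, they contribute $-i\epsilon_{ijl}\kappa_{ab}(\mathbf x_{ab})_l/(2|\mathbf x_{ab}|^3)$ to $[\Pi_{ai},\Pi_{bj}]$. Adding the photon terms yields

$$
[\Pi_{ai},\Pi_{aj}]=i\epsilon_{ijl}\Big(\mathbf G_a(0)+\sum_{b\ne a}\mathbf d_{ab}\Big)_l,\qquad[\Pi_{ai},\Pi_{bj}]=-i\epsilon_{ijl}(\mathbf d_{ab})_l.\tag{B4}
$$

**Maxwell's equations.** The Gauss laws follow from Eq. (14). In $[\Pi_{ai},E_j(\mathbf y)]$, the photon term gives the transverse part of $ie_a\delta_{ij}f(\mathbf y-\mathbf x_a)$. The derivative of Eq. (14) gives $-ie_a\partial_i\partial_j\gamma$, which is its longitudinal part. The same holds for $\mathbf B$ with $g_a$ in place of $e_a$, so Eq. (6) is satisfied. The kinetic energy thus produces the currents in Eq. (1), while $H_f$ produces the curls.

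**The force.** By Eq. (B4), the kinetic energy contributes

$$
\mathbf v_a\times\mathbf G_a(0)+\sum_{b\ne a}(\mathbf v_a-\mathbf v_b)\times\mathbf d_{ab}
$$

to $i[H,\boldsymbol\Pi_a]$. The terms $H_f$ and $V_C$ give the transverse and longitudinal parts of the first term in Eq. (2). The longitudinal self-force vanishes because $f$ is radial. The core gives $-\nabla_aU$. This proves part (ii).

**The assumptions.** Assumption (A1) holds in the usual test-function topology of $\mathcal D$. By Eqs. (B2) and (B3), each component of $\mathbf G_a$, and each of its integrals, is a function of $x$ plus a Fock field operator. The test functions of these field operators have vanishing symplectic products, so the operators commute strongly. They depend on $\mathbf x_a$ through $\mathbf x_a+\mathbf z$ and commute with $\mathbf W_a$. This gives assumption (A2).

Equation (7) is solved by parallel transport in $L$, multiplied by the Weyl operator $\exp(i\int\mathbf W_a\cdot d\mathbf z)$ along the path. No ordering is needed, because $\mathbf W_a$ commutes with itself. Its test function decreases rapidly in $\mathbf k$ and is smooth in the parameters. The Weyl operator therefore acts smoothly on $\mathcal F_\infty$, which gives assumption (A3). With Eq. (B4), this proves part (iv). ∎

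## Appendix C: Self-adjointness and time evolution

We use the following result [18, Theorems 6 and 7]. Let $\phi(h_j(x))$ be Fock field operators, with $h_j$ weakly differentiable in $x_j$. Suppose $h_j$, $|\mathbf k|h_j$ and $\partial_jh_j$ are bounded in $x$ in the norm $\|h\|+\||\mathbf k|^{-1/2}h\|$. Then

$$
\sum_j\big(p_j+\phi(h_j)\big)^2+H_f
$$

is self-adjoint on $D(p^2+H_f)$ and essentially self-adjoint on every core of $p^2+H_f$. The field components need not commute. After a rescaling of coordinates, Eq. (13) meets these conditions.

On $\mathcal D$ we have $H\ge U\ge1$ and $|\nabla U|\le CU^{5/4}$. We combine these bounds with a standard localization argument.

**1. Local regularity.** Let $\psi\in D(H^*)$. Take a small ball $O$ whose closure lies in $\Omega$ and in one patch of $L$. Extend the scalar and Wu–Yang potentials from $O$ to smooth functions on $\mathbb R^{3N}$, bounded together with their derivatives, keeping the scalar potential at least $1$. The quoted theorem and the Kato–Rellich theorem give a self-adjoint operator $H'\ge1$. It agrees with $H$ on $O$ and has the core $\mathcal D'=C_c^\infty(\mathbb R^{3N};\mathcal F_\infty)$.

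For real $u\in C_c^\infty(O)$ and $\xi\in\mathcal D'$,

$$
\langle u\psi,H'\xi\rangle=\langle H^*\psi,u\xi\rangle+\sum_a\frac1{m_a}\Big\langle\psi,\big(i\nabla_au\cdot\boldsymbol\Pi_a+\tfrac12\nabla_a^2u\big)\xi\Big\rangle.\tag{C1}
$$

The right side is bounded by $C\|H'^{1/2}\xi\|$, so $u\psi\in D(H'^{1/2})$ for every such $u$.

Now choose $\tilde u\in C_c^\infty(O)$ equal to $1$ near the support of $u$. In the last term of Eq. (C1), replace $\psi$ by $\tilde u\psi$ and move $\boldsymbol\Pi_a$ onto it. The bound improves to $C\|\xi\|$, so $u\psi\in D(H')$.

Approximate $u\psi$ from $\mathcal D'$ in graph norm and multiply the approximants by $\tilde u$. This shows that $u\psi$ lies in the domain of the closure $\bar H$. A partition of unity extends the conclusion to all $u\in C_c^\infty(\Omega)$.

**2. Essential self-adjointness.** Suppose $H^*\psi=-\omega\psi$ with $\omega>0$. Step 1 justifies the localization identity

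$$
\langle u\psi,(\bar H+\omega)u\psi\rangle=\sum_a\frac{\||\nabla_au|\psi\|^2}{2m_a}\tag{C2}
$$

for real $u\in C_c^\infty(\Omega)$. Let $h$ be smooth, equal to $1$ on $[0,1]$ and zero on $[2,\infty)$. For $\rho\ge1$, take

$$
u=U^{-1/2}\,h(U/\rho)\,h(|x|/\rho).
$$

Then $|\nabla u|^2\le C(U^{-1/2}+\rho^{-1/2})$. Since $U+\omega\ge2\sqrt{\omega U}$, the limit $\rho\to\infty$ in Eq. (C2) gives

$$
2\sqrt\omega\,\langle\psi,U^{-1/2}\psi\rangle\le C\langle\psi,U^{-1/2}\psi\rangle,
$$

with $C$ independent of $\omega$. Hence $\psi=0$ for large $\omega$, and the positive operator $H$ is essentially self-adjoint.

The Wu–Yang connections depend only on relative positions and are SU(2)-equivariant. Together with the usual action on photons, this defines translations and rotations that preserve $\mathcal D$ and commute with $H$. They therefore commute with $\bar H$, which proves part (i).

**3. Time evolution.** For $\psi\in\mathcal D$ and large $\omega$, localization with the function $U^{1/2}$ gives

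$$
\operatorname{Re}\langle U\psi,(H+\omega)\psi\rangle\ge\langle\psi,(U^2+\omega U-CU^{3/2})\psi\rangle\ge\tfrac12\|U\psi\|^2.
$$

Thus $\|U\psi\|\le C\|H\psi\|$, and so $|\langle\psi,\nabla U\psi\rangle|\le C\|H\psi\|^2$.

The momenta and smeared fields are bounded relative to $H^{1/2}$, and $\mathbf d_{ab}$ is bounded on $\Omega$. Every term in Eqs. (1) and (17) therefore defines a quadratic form continuous in the graph norm of $H$. For a momentum or smeared field $Q$, the identity

$$
i\langle H\psi,Q\psi\rangle-i\langle Q\psi,H\psi\rangle=\langle\psi,i[H,Q]\psi\rangle
$$

consequently extends to $D(\bar H)$. Along $\psi_t=e^{-it\bar H}\psi$, its left side is $d\langle\psi_t,Q\psi_t\rangle/dt$. This proves part (iii). ∎

## Appendix D: Saturation of the bounds

**QED models.** Take $N=2$ and a finite direct sum of the theories of Theorem 2, labelled by $\kappa=\kappa_{12}$. Give the summands probabilities $p_\kappa$ and the same position distribution. Displace particle 1 over a sphere of radius greater than $R$ around particle 2.

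Here $\boldsymbol\Delta=(\kappa-n)\mathbf x_{12}/(2|\mathbf x_{12}|^3)$, so Eq. (A3) gives $\mu=\sum_\kappa p_\kappa\kappa$. As the wave packets narrow, $\boldsymbol\nu\cdot\boldsymbol\Delta$ tends uniformly to $\frac12(\kappa-n)\sin\theta$ on their support. Therefore

$$
s^2\to\sum_\kappa p_\kappa(\kappa-\mu)^2,\qquad\mathcal E^2\to\sum_\kappa p_\kappa(\kappa-n)^2.
$$

The distribution on $\lfloor\mu\rfloor$ and $\lfloor\mu\rfloor+1$ attains equality in Eq. (9). Mixing it with a sufficiently wide distribution of the same mean gives any larger variance. Concentrating on the integer nearest to $n$ attains equality in Eq. (10). This completes the proof of Theorem 1. ∎

**The 't Hooft–Polyakov field.** Take $\mathbf G=0$ and

$$
\boldsymbol\Pi=\mathbf p-\frac{1-K(r)}{2r^2}\,\mathbf x\times\boldsymbol\tau,
$$

where $\boldsymbol\tau$ are the Pauli matrices. Equation (5) gives $M_r=-(1-K^2)\tau_r/(2r^2)$.

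Start a narrow packet at the north pole with $\tau_z=-1$. Equation (7) multiplies its isospin by $\exp[-i(1-K)\theta\,\tau_\varphi/2]$. Hence $\langle\tau_r\rangle=-\cos K\theta$ and $\sigma(\tau_r)=\sin K\theta$. It follows that

$$
\mu=\frac{1-K^2}2\int_0^\pi\sin\theta\cos K\theta\,d\theta=\frac{1+\cos\pi K}2,
$$

$$
s=\frac{1-K^2}2\int_0^\pi\sin\theta\sin K\theta\,d\theta=\frac{\sin\pi K}2.
$$

These are the values in Eq. (12), and they satisfy $s^2=\mu(1-\mu)$.
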